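\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\wtO}{\widetilde O}
\newcommand{\TSP}{\operatorname{TSP}}
\newcommand{\HK}{\operatorname{HK}}
\newcommand{\HKbar}{\overline{\operatorname{HK}}}
\newcommand{\Fail}{\textnormal{\textsc{Fail}}}

\title{Held--Karp Covers and TSP Tours in a Constant Number\\ of Semi-Streaming Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Held--Karp bound of a weighted graph is the least cost of a fractional edge set that crosses every cut twice. Alipour recently showed how to estimate it within $1+\eps$ using $\wtO(\eps^{-4})$ passes over the edges and $\wtO(n\eps^{-2})$ words. That algorithm is randomized, and its pass bound grows with $n$.

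We give a deterministic algorithm that uses $O(\eps^{-2})$ passes, independent of $n$ and of the costs, and $\wtO(n\eps^{-4})$ words. A second algorithm, which is randomized but never returns a wrong answer, uses $O(\eps^{-1}\log n/\log\log n)$ passes. The better of the two pass bounds is always attainable with $\wtO(n/\eps)$ words. Both algorithms start by making a cheap set of edges free. After this, every edge that is not already approximated in memory has both ends near a common hub. The deterministic algorithm then adjusts prices on auxiliary edges to the hubs.

The output is an explicit sparse solution, so we obtain tours as well as estimates. The ratios are $3/2+\eps$ for graph metrics and, with unrestricted offline time, $89/64+\eps$ for unweighted graphs. Conversely, finding such a solution requires $\Omega(\log(1/\eps))$ passes, even on unweighted graphs.
\end{abstract}

\section{Introduction}
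Consider a connected undirected graph $G=(V,E)$ with $n$ vertices, $m$ edges, and positive edge costs $c_e$. A \emph{tour} is a closed walk through all vertices, and $\TSP(G)$ is the least cost of a tour. Write $\delta(S)$ for the set of edges leaving $S\subseteq V$. A \emph{cover} is a vector $y\in\mathbb R_{\ge0}^E$ satisfying
\[
 \sum_{e\in\delta(S)}y_e\ge2\qquad(\varnothing\subsetneq S\subsetneq V).
\]
The Held--Karp bound $\HK(G)$ is the minimum of $c(y):=\sum_ec_ey_e$ over all covers. It equals the optimum of the subtour-elimination LP in the shortest-path metric of $G$~\cite{GB,HK}. Tours are covers, so $\HK(G)\le\TSP(G)$.

In the \emph{multi-pass semi-streaming model}, the edges are given as a list in arbitrary order. The algorithm may scan the list several times, and it keeps $\wtO(n\operatorname{poly}(1/\eps))$ words of memory. The main measure of efficiency is the number of scans, or \emph{passes}.

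Alipour~\cite{Alipour} gave the first $(1+\eps)$ approximation of $\HK(G)$ in this model. It simulates the multiplicative-weights method of~\cite{CQ,KWY} from a compressed history, using $\wtO(\eps^{-4})$ passes and $\wtO(n\eps^{-2})$ words. The hidden factors include several powers of $\log n$. That paper leaves open whether the number of passes must grow with $n$. It also does not construct tours or certify that its cover is feasible. We resolve these three points.

\subsection{Our results}
Throughout, $0<\eps\le1/2$. The notation $\wtO$ hides powers of $\log(n/\eps)$, and $O$ hides only constants. Call a cover \emph{$\eps$-optimal} if its cost is at most $(1+\eps)\HK(G)$. The cost of such a cover is a $(1+\eps)$ upper approximation to $\HK(G)$.

\begin{theorem}[Constantly many passes]\label{thm:det}
A deterministic polynomial-time algorithm returns an explicit $\eps$-optimal cover of any connected graph with positive costs, using $O(\eps^{-2})$ passes and $\wtO(n\eps^{-4})$ words.
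\end{theorem}

For very small $\eps$, sampling gives a better bound.

\begin{theorem}[Linear dependence on $1/\eps$]\label{thm:rand}
For every integer $2\le\theta\le n$, a randomized polynomial-time algorithm uses $O(\eps^{-1}\log n/\log\theta)$ passes and $\wtO(\theta n/\eps)$ words on every run. It returns either an explicit $\eps$-optimal cover or \Fail. For any fixed $c_0$, the probability of \Fail{} is at most $n^{-c_0}$.
\end{theorem}

\begin{corollary}[Combined bound]\label{cor:main}
With high probability, an $\eps$-optimal cover can be found using
\[
 O\!\left(\min\left\{\frac1{\eps^2},\ \frac{\log n}{\eps\log\log n}\right\}\right)\text{ passes}
 \qquad\text{and}\qquad \wtO(n/\eps)\text{ words}.
\]
\end{corollary}
\begin{proof}
Run Theorem~\ref{thm:det} or Theorem~\ref{thm:rand} with $\theta=\lceil\log n\rceil$, whichever has the smaller pass bound. The first is chosen only when $1/\eps=O(\log n)$, and then $\wtO(n\eps^{-4})=\wtO(n)$.
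\end{proof}

This improves both the pass bound and the space bound of~\cite{Alipour}. That paper also bounds the work per pass by $\wtO(m\eps^{-4})$, whereas we prove only polynomial time.

\begin{corollary}[Tours]\label{cor:tsp}
Within the pass and space bounds of any of the three results above, one can find
\begin{enumerate}
\item[(i)] a tour of cost at most $(3/2+\eps)\HK(G)$, in polynomial time;
\item[(ii)] a tour of cost at most $(\gamma+\eps)\HK(G)$, with unrestricted time after the last pass. Here $\gamma=89/64$ for unweighted graphs and $\gamma=3/2-10^{-34}$ in general.
\end{enumerate}
An upper estimate of $\TSP(G)$ with the ratio in (ii) takes only polynomial time.
\end{corollary}

Some dependence on $\eps$ is unavoidable.

\begin{theorem}[Pass lower bound]\label{thm:lb}
For every sufficiently small constant $\eps>0$, an $\wtO(n)$-space algorithm that returns an explicit $\eps$-optimal cover with probability at least $2/3$ needs $\Omega(\log(1/\eps))$ passes. This holds for simple unweighted graphs.
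\end{theorem}

\subsection{Main ideas}
Our algorithms look for a sparse subgraph with almost the same Held--Karp bound, and they solve the LP in memory. Let $W$ be the cost of a minimum spanning tree (MST).

\emph{Make a few edges free.} Setting the costs of an edge set $F$ to zero changes the bound by at most $2c(F)$. We choose $F$ of cost $O(\eps W)$ and a set of \emph{hubs}. Each input edge $e$ is then either approximated by a stored path or has both ends within distance $10c_e$ of one hub. We round those ends to \emph{ports}. The hubs are far apart, which lets us charge the ports of all distance scales to disjoint parts of the MST. This is what keeps $\log n$ out of the pass bound.

\emph{Put prices on spokes.} A \emph{spoke} is an auxiliary edge from a port to its hub. Suppose an arriving edge is cheaper than the two spokes that would replace it. We then buy a tiny amount of the edge and lower the prices of those spokes. After the pass, the stored graph with its spokes is a $(1+O(\eps))$-spanner of $G$. We solve the LP there and raise the prices of the spokes it uses. Nearby ports share part of their price through a hierarchy, so that $O(\eps^{-2})$ rounds suffice.

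\emph{Spread the purchases.} The analysis averages the LP solutions and replaces pairs of spokes by purchased edges. A replacement hurts any cut crossed by both spokes. We buy each pair of ports at most once, so a cut crossed by $a$ spokes loses only $O(\eps^4a^2)$. Adding $\Theta(\eps^2)$ units of a real path from every port to its hub repairs all cuts, at cost $O(\eps W)$.

\subsection{Related work}
Table~\ref{tab:comparison} lists the streaming bounds for general and unweighted graph metrics. We know of no semi-streaming algorithm for the Held--Karp bound other than that of~\cite{Alipour}. Alipour and Nowzari~\cite{AN} find $(9/7+\eps)$-approximate tours in the different setting of $(1,2)$-metrics.

\begin{table}[ht]
\centering\small
\caption{Streaming bounds, with space in words. Here $P:=\min\{\eps^{-2},\eps^{-1}\log n/\log\log n\}$. The starred tour uses unrestricted offline time.}
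\label{tab:comparison}
\begin{tabular}{@{}llllll@{}}
\toprule
Problem & Source & Factor & Passes & Space & Output\\
\midrule
Graphic TSP & Behnezhad et al.~\cite{BRRS} & $1.83$ & $1$ & $\wtO(n)$ & value\\
Graph-metric TSP & Chen--Khanna--Tan~\cite{CKT} & $1.96$ & $2$ & $\wtO(n)$ & value\\
Held--Karp & Alipour~\cite{Alipour} & $1+\eps$ & $\wtO(\eps^{-4})$ & $\wtO(n\eps^{-2})$ & value, implicit cover\\
Graph-metric TSP & Alipour~\cite{Alipour} & $3/2+\eps$ & $\wtO(\eps^{-4})$ & $\wtO(n\eps^{-2})$ & value\\
Graphic TSP & Alipour~\cite{Alipour} & $7/5+\eps$ & $\wtO(\eps^{-4})$ & $\wtO(n\eps^{-2})$ & value\\
\midrule
Held--Karp & Here, deterministic & $1+\eps$ & $O(\eps^{-2})$ & $\wtO(n\eps^{-4})$ & cover\\
Held--Karp & Here & $1+\eps$ & $O(P)$ & $\wtO(n/\eps)$ & cover\\
Graph-metric TSP & Here & $3/2+\eps$ & $O(P)$ & $\wtO(n/\eps)$ & tour\\
Graphic TSP & Here, with~\cite{GST} & $89/64+\eps$ & $O(P)$ & $\wtO(n/\eps)$ & tour$^*$\\
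\bottomrule
\end{tabular}
\end{table}

Our two pass bounds equal the best ones we know for $(1-\eps)$-approximate bipartite matching~\cite{ALT,AG,Assadi}, and we borrow from that literature. The price updates are in the spirit of the auction of Assadi, Liu, and Tarjan~\cite{ALT}. Terao~\cite{Terao} and Chen~\cite{Chen} recently reached $O(\eps^{-2})$ passes for matching in general graphs. Terao's algorithm is the closest to ours. It also combines prices with optimization over a stored subgraph, and its analysis also separates small constraint sets from large ones. In matching, a price belongs to a single vertex and has a bounded range. Sections~\ref{sec:hubs} and~\ref{sec:ports} construct a substitute for this in the cut LP.

The iteration behind Theorem~\ref{thm:rand} is Clarkson's reweighting~\cite{Clarkson}, in the form given by Assadi~\cite{Assadi}. Assadi, Hoppenworth, and Sundaresan~\cite{AHS} apply a related scheme to shortest paths. What we add is a constant bound on the violation of every edge constraint.

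Clustering along an Euler tour of the MST and charging clusters to its length are techniques from light spanners~\cite{ENS,LS}. Contracting a cheap edge set is a step in Klein's approximation scheme for planar TSP~\cite{Klein}.

\emph{Organization.} Section~\ref{sec:prelim} collects LP facts. Section~\ref{sec:transfer} proves Corollary~\ref{cor:tsp} and Theorem~\ref{thm:lb}. Sections~\ref{sec:hubs} and~\ref{sec:ports} build the hubs and ports. Section~\ref{sec:det} proves Theorem~\ref{thm:det}. Section~\ref{sec:rand} proves Theorem~\ref{thm:rand} and does not use ports.

\section{Preliminaries}\label{sec:prelim}
Assume $n\ge2$. Parallel edges are allowed, with $m\le n^{O(1)}$. All cuts are nontrivial, and $\log$ is the natural logarithm. For a vector $x$ and an index set $A$, let $x(A):=\sum_{i\in A}x_i$. For a real $s$, let $s^+:=\max\{s,0\}$ and $s^-:=\max\{-s,0\}$. We identify a walk with its vector of edge multiplicities. A walk that visits both sides of a cut therefore contributes at least one to it.

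\subsection{Covers and packings}
Fix a root $r_0$. A \emph{packing} gives a weight $z_S\ge0$ to each nonempty $S\subseteq V\setminus\{r_0\}$. It must keep the \emph{load}
\[
 \ell_z(u,v):=\sum_{S:\,|S\cap\{u,v\}|=1}z_S
\]
at most $c_e$ for each edge $e=uv$. Put $|z|:=\sum_Sz_S$. By LP duality, $\HK(G)$ is the maximum of $2|z|$. Loads satisfy the triangle inequality.

\begin{lemma}[Basic bounds]\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(i)] $W\le\HK(G)$.
\item[(ii)] Let $G'$ be a weighted graph on $V$. If the ends of every $e\in E$ are joined in $G'$ by a walk of cost at most $\beta c_e$, then $\HK(G')\le\beta\HK(G)$.
\item[(iii)] Setting the costs of an edge set $F$ to zero lowers the Held--Karp bound by at most $2c(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $\kappa(x)$ be the number of components formed by the edges of cost at most $x$. If $\kappa(x)\ge2$, summing the constraints of these components shows that a cover puts weight at least $\kappa(x)$ on edges of cost above $x$. So every cover costs at least $\int_0^\infty(\kappa(x)-1)\,dx=W$. For (ii), reroute each $y_e$ along its walk. For (iii), observe that a cover stays feasible when its entries are capped at two.
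\end{proof}

We use the following standard solver. It is the Garg--K\"onemann algorithm~\cite{GK}, run with a deterministic minimum-cut oracle~\cite{SW} after contracting the zero-cost edges.

\begin{proposition}[Solving a stored instance]\label{prop:solver}
Given a stored connected graph with $m'$ edges and nonnegative costs, and given $0<\xi<1$, a deterministic algorithm computes a cover $y$ and a packing $z$ with $c(y)\le(1+\xi)\,2|z|$. It uses time polynomial in the input size and $1/\xi$, and $\wtO(m')$ words. The packing is not stored. It is generated one weighted cut at a time and scaled by a common factor at the end.
\end{proposition}

\subsection{Arithmetic}
A word holds $\Theta(\log(n/\eps))$ bits plus one input cost. On arrival, round each cost up to $O(\log(1/\eps))$ significant binary digits. This loses a factor $1+O(\eps)$ and leaves unit costs unchanged. After a common scaling, costs and distances are integers of $O(1)$ words.

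If $\eps<1/n$, we store a cheapest edge for every vertex pair and apply Proposition~\ref{prop:solver}. This takes one pass and $\wtO(n^2)=\wtO(n/\eps)$ words. So assume $\eps\ge1/n$.

We work with an internal accuracy $\xi\le1/100$, where $1/\xi$ is an integer, and prove ratios of the form $1+O(\xi)$. Taking $\xi$ and the rounding error to be small constant multiples of $\eps$ gives the theorems. Set
\[
 L:=\lceil\log_2(n/\xi)\rceil=O(\log n).
\]

\section{Tours and the pass lower bound}\label{sec:transfer}

\begin{proof}[Proof of Corollary~\ref{cor:tsp}]
Let $H$ be the support of an $(\eps/2)$-optimal cover $y$. It is connected, it fits in memory, and $\HK(H)\le c(y)$.

The Christofides--Serdyukov algorithm finds a tour of $H$ of cost at most $\frac32\HK(H)$~\cite{Wolsey}. Its matching step needs $\wtO(|E(H)|)$ words if distances are recomputed whenever they are needed. This gives (i).

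We have $\TSP(H)\le\gamma\HK(H)$. For unweighted graphs this is the theorem of Gupta, Sohrabi, and Tun\c{c}el~\cite{GST}, and in general it is that of Gurvits, Klein, and Leake~\cite{GKL}. Exhaustive search over the multiplicity vectors in $\{0,1,2\}^{E(H)}$ finds an optimal tour of $H$ in linear space. This gives (ii). The estimate is $\gamma\,c(y)$.
\end{proof}

The lower bound is a reduction from matching. Chen, Kannan, and Khanna~\cite{CKK} relate graphic TSP to matching size in a similar way. Let $X$ be a bipartite graph with $n_X$ vertices and maximum matching size $\nu(X)$. Form $X^\triangle$ by adding a root $r_0$ and, for each vertex $v$ of $X$, a new vertex $v'$ and the triangle $r_0vv'$. All costs are one.

\begin{lemma}[Encoding a matching]\label{lem:gadget}
$\HK(X^\triangle)=3n_X-\nu(X)$.
\end{lemma}
\begin{proof}
Take a maximum matching. For each matched pair $uv$, traverse the five-cycle $r_0u'uvv'$. For each unmatched vertex, traverse its triangle. This tour costs $3n_X-\nu(X)$.

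Conversely, K\H{o}nig's theorem gives a vertex cover $C$ of size $\nu(X)$. For $v\in C$, give weight $1$ to $\{v'\}$. For each other vertex $v$ of $X$, give weight $1/2$ to each of $\{v\}$, $\{v'\}$, and $\{v,v'\}$. Triangle edges have load at most one. So do the edges of $X$, because each has an end in $C$. This packing has $2|z|=3n_X-|C|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $X'$ be the spanning subgraph of $X$ formed by the edges that an $\eps$-optimal cover of $X^\triangle$ uses. The same vector covers $(X')^\triangle$. Applying Lemma~\ref{lem:gadget} to both graphs gives
\begin{equation}\label{eq:matching}
 \nu(X')\ge\nu(X)-3\eps n_X.
\end{equation}

Two preliminary passes make this error multiplicative. Put $\nu:=\nu(X)$ and $b:=\lceil\eps^{-1/2}\rceil$. The first pass finds a maximal matching. Its vertex set $C$ is a vertex cover of size at most $2\nu$. In the second pass, each vertex of $C$ greedily claims up to $b$ unclaimed neighbors outside $C$. Keep the subgraph induced by $C$ and the claimed vertices. It has at most $2(b+1)\nu$ vertices.

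Fix a maximum matching of $X$. If one of its edges is lost, the end of that edge in $C$ has claimed $b$ vertices. The matching uses at most $\nu$ vertices outside $C$. Hence all but $\nu/b$ of these ends can be rematched to a free vertex that they claimed.

Applying \eqref{eq:matching} to the induced subgraph now gives a matching of size at least
\[
 \nu-\nu/b-6\eps(b+1)\nu=(1-O(\sqrt\eps))\nu.
\]
Liu, Naidu, Nguyen, and Sundaresan~\cite[Theorem~1]{LNNS} prove that, for every small constant $\eps'$, returning a $(1-\eps')$-approximate bipartite matching in $\wtO(n)$ space requires $\Omega(\log(1/\eps'))$ passes. The theorem follows.
\end{proof}

\section{Hubs}\label{sec:hubs}
The next lemma constructs a stored graph $B$ and a set $F\subseteq E(B)$ of \emph{free} edges. Put $\bar c_e:=0$ for $e\in F$ and $\bar c_e:=c_e$ otherwise. Let $d$ be the shortest-path distance in $B$ under $\bar c$. Let $\HKbar$ denote the Held--Karp bound under $\bar c$.

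\begin{lemma}[Hub construction]\label{lem:hubs}
Let $0<\alpha\le1$ and $K\ge3$. In three passes, polynomial time, and $O(nKL^2/(\alpha\xi))$ words, one can deterministically compute a subgraph $B$ containing an MST $T$, a set $F\subseteq E(B)$, and a set of vertices called hubs. Each hub $h$ has a radius $r(h)\in\{5W2^{-i}:0\le i<L\}$. The following properties hold.
\begin{enumerate}
\item[(a)] $c(F)\le2\xi W$.
\item[(b)] Distinct hubs satisfy $d(h,h')\ge K\min\{r(h),r(h')\}$.
\item[(c)] For every input edge $e=uv$, either $d(u,v)\le(1+4\alpha)c_e$, or some hub $h$ satisfies
\begin{equation}\label{eq:near}
 \max\{d(u,h),d(v,h)\}\le\min\{r(h),10c_e\}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Distances only decrease as $B$ and $F$ grow, so every upper bound proved along the way remains valid.

\emph{First pass.} Compute $T$ by repeatedly discarding a most expensive edge on a cycle. Put the edges of $T$ of cost at most $W2^{-L}$ into $F$. Their total cost is at most $\xi W$.

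An input edge of cost at most $W2^{-L}$ now has its ends at distance zero, since no edge on its tree path costs more than it does. An edge $uv$ of cost above $W$ has $d(u,v)\le W$. Both kinds satisfy (c). Every other edge $e$ has a \emph{scale} $\Delta\in\{W2^{-i}:0\le i<L\}$ with $\Delta/2<c_e\le\Delta$.

Traverse an Euler tour of the doubled tree, and let $x_v\in[0,2W]$ be the cost incurred before the first visit to $v$. The \emph{cells} of scale $\Delta$ are the classes of vertices with the same value of $\lfloor x_v/(\alpha\Delta)\rfloor$. There are at most $\min\{n,3W/(\alpha\Delta)\}$ of them. Each has diameter at most $\alpha\Delta$.

\emph{Second pass.} Set $D:=\lceil15KL/(\alpha\xi)\rceil$. For each scale, maintain a simple graph on its cells. Suppose an edge of that scale joins two different cells. If the cells are already adjacent, keep the cheaper of this edge and the one stored for them. Otherwise, make them adjacent and store the edge, provided one of them has degree below $D$. This stores at most $nD$ edges per scale. Add them to $B$ when the pass ends.

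A cell is \emph{full} if its final degree is at least $D$. An edge is \emph{dense} if both its ends lie in full cells of its scale. If $e=uv$ is not dense, then its ends share a cell, or $B$ has an edge of cost at most $c_e$ between their cells. Thus $d(u,v)\le c_e+2\alpha\Delta\le(1+4\alpha)c_e$.

At each scale, choose a maximal family of full cells with pairwise disjoint neighborhoods. It has at most $3W/(\alpha\Delta D)$ members. In each member, pick one vertex as a \emph{candidate} of radius $5\Delta$. Candidates of different scales are treated as distinct. Their radii sum to at most $15LW/(\alpha D)\le\xi W/K$.

Every full cell shares a neighbor with a chosen cell. We can therefore assign its vertices to a candidate of the same scale within distance $3\alpha\Delta+2\Delta\le5\Delta$.

\emph{Third pass.} Each dense edge connects the two candidates assigned to its ends at its scale. For each scale, compute a spanning forest of these connections by union--find, and add the corresponding edges to $B$. Candidates adjacent in the forest are within distance $11\Delta$.

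\emph{Merging.} Repeat the following step while two candidates satisfy $r(h')\le r(h)$ and $d(h,h')<Kr(h')$. Add a shortest path between them to $F$, and absorb $h'$ into $h$. The step increases $c(F)$ by less than $Kr(h')$, and each candidate is absorbed at most once. This proves (a). The surviving candidates are the hubs, and they satisfy (b).

Following the absorptions leads from each candidate to a hub at distance zero whose radius is no smaller. Two candidates adjacent in the forest of scale $\Delta$ lead to the same hub, by (b) and $11\Delta<5K\Delta$. The same then holds for all candidates in a component of that forest. So both ends of a dense edge $e$ are within $5\Delta$ of one hub of radius at least $5\Delta$. Since $5\Delta<10c_e$, this is \eqref{eq:near}.

The stored data occupy $O(nLD)$ words.
\end{proof}

By (a) and Lemma~\ref{lem:basic}, every subgraph $H$ of $G$ containing $B$ satisfies
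\begin{equation}\label{eq:unfree}
 \HK(H)\le\HKbar(H)+4\xi\HK(G).
\end{equation}

\section{Ports and clusters}\label{sec:ports}
In this section and the next, apply Lemma~\ref{lem:hubs} with
\[
 \alpha:=\xi,\qquad K:=8L+64/\xi.
\]
This uses $\wtO(n\xi^{-3})$ words. The constructions in this section need no passes.

\subsection{Choosing the ports}
Fix a hub $h$, and write $\rho(v):=d(v,h)$. Go once around the Euler tour of $T$, starting at $h$. List the vertices with $\rho(v)\le r(h)$ in the order in which they are first met.

The first port is $h$. Assign each later vertex $v$ to the most recent port $p$ if $d(v,p)\le\xi\rho(p)$. Otherwise, make $v$ a new port, assigned to itself. A port remembers its hub, so ports of different hubs are distinct objects. By (b), a vertex is listed for at most one hub of each radius. There are therefore at most $nL$ ports.

Let $p_1,\dots,p_\ell$ be the ports of $h$ in order, and put $p_{\ell+1}:=h$. The \emph{gap} of $p_i$ is
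\[
 \gamma_i:=\min\{d(p_i,p_{i+1}),\rho(p_i)\}.
\]
The construction gives $\xi\rho(p_i)\le\gamma_i\le\rho(p_i)$, and $\gamma_\ell=\rho(p_\ell)$.

The tree may pass near hubs of $L$ different radii. Charging each gap directly to the tree would thus give a total of $O(LW)$. The separation of the hubs removes the factor $L$.

\begin{lemma}[Total gap]\label{lem:gaps}
The gaps of all ports of all hubs sum to at most $8W$.
\end{lemma}
\begin{proof}
Regard each edge $e$ of $B$ as a segment of length $\bar c_e$, and extend $d$ to the points of these segments. The Euler tour becomes a closed curve $\tau$ of unit speed and duration at most $2W$.

Let $\mathcal B_h$ be the closed ball of radius $2r(h)$ around $h$. Say that $h$ \emph{owns} a time $x$ if $\tau(x)$ lies in $\mathcal B_h$ but not in the ball of any hub of smaller radius. Balls of equal radius are disjoint by (b), so no time has two owners.

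Fix a port $p=p_i$ of $h$ with gap $\gamma>0$. Let $I$ be the time interval that starts when $p$ is listed and ends when $\tau$ first reaches distance $\gamma$ from $p$. It ends no later than the visit to $p_{i+1}$. The intervals of different ports of $h$ therefore have disjoint interiors. Let $o$ be the measure of the times in $I$ that $h$ owns. It suffices to prove $o\ge\gamma/4$.

Every point of $\tau(I)$ is within $\rho(p)+\gamma\le2\rho(p)\le2r(h)$ of $h$. Call a hub $h'$ an \emph{obstacle} if $r(h')<r(h)$ and $\mathcal B_{h'}$ meets $\tau(I)$. A time in $I$ is then owned by $h$ unless its point lies in the ball of an obstacle. For an obstacle, (b) gives $Kr(h')\le d(h,h')\le2\rho(p)+2r(h')$. Hence
\begin{equation}\label{eq:obstacle}
 r(h')\le\frac{2\rho(p)}{K-2}\le\frac{2\gamma}{\xi(K-2)}\le\frac{\gamma}{32}.
\end{equation}

Build a route between the endpoints of $\tau(I)$ as follows. Follow $\tau$ until the current point lies in the ball of an obstacle $h'$ that has not been used. Use $h'$ by going to $h'$ and then to the last point of $\tau(I)$ in $\mathcal B_{h'}$. Resume from that time.

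After this detour, the curve does not return to $\mathcal B_{h'}$. So, apart from their endpoints, the stretches of $\tau$ that we follow are owned by $h$. Each detour has length at most $4r(h')$. The length $\Lambda$ of the route thus satisfies
\[
 \gamma\le\Lambda\le o+4\sum_{h'\text{ used}}r(h').
\]

The used obstacles all lie on the route. Those of a given radius $r$ are pairwise at least $Kr$ apart, so there are at most $1+\Lambda/(Kr)$ of them. At most $L$ radii occur. They differ by powers of two, so by \eqref{eq:obstacle} the distinct radii sum to at most $\gamma/16$. Consequently,
\[
 \sum_{h'\text{ used}}r(h')\le\frac\gamma{16}+\frac{L\Lambda}K\le\frac\gamma{16}+\frac\Lambda8.
\]
It follows that $o\ge\Lambda/2-\gamma/4\ge\gamma/4$.
\end{proof}

\subsection{A hierarchy of clusters}
Split the ports of each hub into consecutive \emph{groups}. A group starting at $p_a$ has \emph{size parameter} $\sigma:=\rho(p_a)$. If $\sigma=0$, it consists of $p_a$ alone. Otherwise it consists of $p_a,\dots,p_b$, where $b\le\ell$ is the largest index with $\gamma_a+\dots+\gamma_{b-1}<\sigma/2$. The \emph{position} of $p_i$ in its group is $\gamma_a+\dots+\gamma_{i-1}$.

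For $\sigma>0$, induction on $i$ shows that
\begin{equation}\label{eq:group}
 \rho(p_i)>\sigma/2\quad(a\le i\le b),\qquad
 \gamma_i=d(p_i,p_{i+1})\quad(a\le i<b).
\end{equation}
Indeed, if the second statement holds before $i$, then the triangle inequality gives the first at $i$. If also $i<b$, then $\gamma_i<\sigma/2<\rho(p_i)$, which gives the second at $i$.

We also have $\gamma_a+\dots+\gamma_b\ge\sigma/2$. This follows from maximality when $b<\ell$, and from $\gamma_\ell=\rho(p_\ell)$ when $b=\ell$. By Lemma~\ref{lem:gaps}, the parameters $\sigma$ of all groups sum to at most $16W$.

Let $J$ be the least integer with $4^{-J}\le\xi/2$. For $0\le j\le J$, partition each group according to the value of $\lfloor\text{position}/(\sigma4^{-j})\rfloor$. The parts are its \emph{clusters of level $j$}. A group with $\sigma=0$ has one cluster at each level. Clusters of different levels count as different objects, and they form a forest whose roots are the groups. A group has at most $4^j$ clusters of level $j$. The clusters of level $J$ are singletons, since consecutive positions differ by at least $\xi\sigma/2$.

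Give a cluster $Q$ of level $j$ the \emph{weight} and \emph{rate}
\[
 w_Q:=4\sigma\,4^{-j},\qquad \eta_Q:=\xi\,2^j.
\]

\begin{lemma}[Cluster bounds]\label{lem:clusters}
Every cluster $Q$ has a \emph{connector} $C_Q$, which is a walk in $B$ with $\bar c(C_Q)\le w_Q$. If $Q$ is a root, $C_Q$ visits the hub and all ports of $Q$. Otherwise it visits all ports of the parent of $Q$. Moreover, $\xi\le\eta_Q\le0.3$, and every port $p$ satisfies
\begin{equation}\label{eq:local}
 \sum_{Q\ni p}w_Q\le11\rho(p),\qquad
 \sum_{Q\ni p}\eta_Qw_Q\le16\xi\rho(p).
\end{equation}
Summing over the ports and clusters of all hubs,
\begin{equation}\label{eq:global}
 \sum_p\rho(p)\le\frac{8W}{\xi},\qquad
 \sum_Q\frac{w_Q}{\eta_Q}\le\frac{128W}{\xi}.
\end{equation}
\end{lemma}
\begin{proof}
Join consecutive ports by shortest paths. By \eqref{eq:group}, the ports of a cluster of level $j-1$ lie on a walk of cost at most $\sigma4^{-(j-1)}$. This is the weight of each of its children. For a root, start at the hub and traverse the group, at cost at most $3\sigma/2$.

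Since $4^J<8/\xi$, we have $\eta_Q<\sqrt{8\xi}\le0.3$. The two sums in \eqref{eq:local} are at most $16\sigma/3$ and $8\xi\sigma$, and $\sigma\le2\rho(p)$.

The first bound in \eqref{eq:global} follows from Lemma~\ref{lem:gaps} and $\gamma_i\ge\xi\rho(p_i)$. For the second, each group contributes at most $\sum_j4^j\cdot4\sigma4^{-j}/(\xi2^j)\le8\sigma/\xi$.
\end{proof}

\section{The deterministic algorithm and its analysis}\label{sec:det}
Call an input edge $e=uv$ a \emph{link} if some hub satisfies \eqref{eq:near} and, for the hub of smallest radius that does so, $u$ and $v$ are assigned to different ports $p$ and $q$. This can be tested when $e$ arrives.

Whenever \eqref{eq:near} holds, the port $p$ of $u$ satisfies $\rho(p)\le\rho(u)+\xi\rho(p)$. The same is true at $v$. Therefore
\begin{equation}\label{eq:link}
 \rho(p),\rho(q)\le11c_e,\qquad d(u,p),d(v,q)\le11\xi c_e.
\end{equation}
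By \eqref{eq:link} and Lemma~\ref{lem:hubs}(c), every edge $e=uv$ that is not a link has $d(u,v)\le(1+4\xi)c_e$. The algorithm ignores such edges.

\subsection{Prices and rounds}
Each cluster $Q$ has a \emph{balance} $s_Q$, initially zero. It records the use of spokes at the ports of $Q$, minus the purchases made there. Define
\[
 \lambda_Q(s):=\frac{w_Q}{(1+\eta_Qs^-)^2},\qquad
 \Psi_Q(s):=\int_{-\infty}^s\lambda_Q(x)\,dx.
\]
The function $\lambda_Q$ is nondecreasing and at most $w_Q$. Directly from the definitions,
\begin{equation}\label{eq:psi}
 \Psi_Q(0)=\frac{w_Q}{\eta_Q},\qquad
 \Psi_Q(s)\ge w_Qs^+,\qquad
 \lambda_Q(s+x)\le(1+\eta_Qx)^2\lambda_Q(s)\quad(x\ge0).
\end{equation}
We write $\lambda_Q$ for the current value $\lambda_Q(s_Q)$. The \emph{price} and the \emph{spoke cost} of a port are
\[
 \pi_p:=\sum_{Q\ni p}\lambda_Q,\qquad
 \widehat\pi_p:=\sum_{Q\ni p}(\lambda_Q+12\eta_Qw_Q).
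\]
By \eqref{eq:local}, we have $\widehat\pi_p\le\pi_p+192\xi\rho(p)\le13\rho(p)$.

The algorithm keeps a set $M$ of \emph{purchased} pairs of ports, with one stored link for each pair. Let $H$ consist of $B$ and these links. Let $H^+$ be $H$ with costs $\bar c$, together with a spoke of cost $\widehat\pi_p$ from each port $p$ to its hub. We write a cover of $H^+$ as $(y,\phi)$, where $\phi_p$ is the value on the spoke of $p$. Set
\[
 N:=\xi^{-2},\qquad k:=2\xi^{-2}.
\]

\begin{algorithm}[ht]
\caption{Deterministic computation of a cover}\label{alg:main}
\begin{algorithmic}[1]
\State Build $B$, $F$, the hubs, the ports, and the clusters; set $M\gets\varnothing$ and all $s_Q\gets0$
\For{$t=1,\dots,N$}
 \For{each link $e$ read in one pass, with ports $p$ and $q$}
  \If{$\{p,q\}\in M$}
   \State Replace the link stored for $\{p,q\}$ by $e$ if $e$ is strictly cheaper
  \ElsIf{$\pi_p+\pi_q>(1+23\xi)c_e$}
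   \State Add $\{p,q\}$ to $M$ and store $e$ for it
   \State $s_Q\gets s_Q-|Q\cap\{p,q\}|/k$ for every cluster $Q$\label{line:buy}
  \EndIf
 \EndFor
 \State Compute the cover $(y^t,\phi^t)$ of $H^+$ given by Lemma~\ref{lem:trim}
 \State $s_Q\gets s_Q+\phi^t(Q)$ for every cluster $Q$\label{line:sell}
\EndFor
\State \Return the cover given by Proposition~\ref{prop:solver} for $H$ with the costs $c$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Effect of one pass]\label{lem:pass}
At the end of each pass, every pair in $M$ stores a cheapest link with those ports. That link is never replaced afterwards. Moreover, $\HK(H^+)\le(1+O(\xi))\HK(G)$.
\end{lemma}
\begin{proof}
Prices do not increase during a pass. Suppose $e$ causes the purchase of a pair. Any earlier link for this pair in the same pass was declined at prices no lower, so it costs more than $e$. Every later link is compared with the stored one. This proves the first two claims.

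Now consider a link $e=uv$ with ports $p,q$ at the end of the pass. If $\{p,q\}\in M$, then \eqref{eq:link} for the stored link gives a walk from $p$ to $q$ in $H$ of cost at most $(1+22\xi)c_e$. Otherwise $\pi_p+\pi_q\le(1+23\xi)c_e$. In that case the two spokes join $p$ to $q$ at cost
\[
 \widehat\pi_p+\widehat\pi_q\le(1+23\xi)c_e+192\xi(\rho(p)+\rho(q))\le(1+O(\xi))c_e.
\]
In both cases, \eqref{eq:link} extends this to a walk from $u$ to $v$ of cost $(1+O(\xi))c_e$. Edges that are not links already have such walks in $B$. Apply Lemma~\ref{lem:basic}(ii).
\end{proof}

A cover may use many spokes in one cluster, which would change its price too quickly. In that situation it pays to use the connector instead.

\begin{lemma}[Trimming the spokes]\label{lem:trim}
After each pass, one can compute a cover $(y,\phi)$ of $H^+$ of cost at most $(1+O(\xi))\HK(G)$ with the following properties. Each $\phi_p$ is a multiple of $1/k$ in $[0,2]$, and every cluster satisfies
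\begin{equation}\label{eq:trim}
 \Psi_Q(s_Q+\phi(Q))-\Psi_Q(s_Q)\le\phi(Q)\,(\lambda_Q+12\eta_Qw_Q).
\end{equation}
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:solver} to $H^+$, and use Lemma~\ref{lem:pass} to bound the cost. Cap each $\phi_p$ at two and round it up to a multiple of $1/k$. By \eqref{eq:global}, rounding costs at most $13\sum_p\rho(p)/k\le52\xi W$.

Next visit each cluster once and test whether
\begin{equation}\label{eq:test}
 (\phi(Q)-2)(\lambda_Q+12\eta_Qw_Q)\le2w_Q.
\end{equation}
If the test fails, then $\phi(Q)>2$. Add $2C_Q$ to $y$, and decrease the spoke values in $Q$ in steps of $1/k$ until $\phi(Q)=2$.

This change does not increase the cost. It adds at most $2w_Q$, and every spoke in $Q$ costs at least $\lambda_Q+12\eta_Qw_Q$. It also preserves feasibility. A cut that separates two ports of $Q$ receives two units from $2C_Q$. Any other cut is crossed by all spokes of $Q$ or by none. It thus receives two units from them or loses nothing.

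Spoke values only decrease in this sweep, so \eqref{eq:test} holds for every cluster at the end.

If $w_Q=0$, both sides of \eqref{eq:trim} vanish. Otherwise put $x:=\phi(Q)$. From \eqref{eq:test} and $\lambda_Q\le w_Q$ we get $\lambda_Qx\le4w_Q$ and $\eta_Qx\le2\eta_Q+1/6\le1$. By \eqref{eq:psi}, the left side of \eqref{eq:trim} is at most
\[
 x\lambda_Q(1+\eta_Qx)^2\le x\lambda_Q(1+3\eta_Qx)\le x(\lambda_Q+12\eta_Qw_Q).\qedhere
\]
\end{proof}

\subsection{Accuracy}
We exhibit a cheap cover of the final graph $H$. It is used only in the analysis.

For $\{p,q\}\in M$, let $P_{pq}$ be the walk from $p$ to $q$ through the link finally stored for this pair, extended at both ends by shortest paths in $B$. Let $P_p$ be a shortest path in $B$ from $p$ to its hub. Using the final balances, define
\begin{equation}\label{eq:cover}
 Z:=\sum_{t=1}^Ny^t+\frac1k\sum_{\{p,q\}\in M}P_{pq}+\sum_Qs_Q^+C_Q,
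 \qquad
 Y:=\frac ZN+\xi^2\sum_pP_p.
\end{equation}
By Lemma~\ref{lem:pass}, no edge is removed from $H$ once it has survived to the end of a pass. So $Y$ is supported on $H$.

\begin{lemma}[Feasibility]\label{lem:feasible}
The vector $Y$ is a cover.
\end{lemma}
\begin{proof}
Fix a cut $S$. Let $A$ be the set of ports that it separates from their own hubs, and put $a:=|A|$. The last term of $Y$ contributes at least $\xi^2a$ to the cut. We may therefore assume $a<2\xi^{-2}$.

The spokes crossing $S$ are exactly those of $A$. Each $(y^t,\phi^t)$ is a cover, so
\begin{equation}\label{eq:f1}
 \sum_ty^t(\delta(S))\ge2N-\sum_t\phi^t(A).
\end{equation}

For $i=1,2$, let $m_i$ be the number of pairs in $M$ with exactly $i$ ports in $A$. The two ports of a pair have the same hub. If exactly one of them is in $A$, they lie on opposite sides of the cut. Hence
\begin{equation}\label{eq:f2}
 \frac1k\sum_{\{p,q\}\in M}P_{pq}(\delta(S))\ge\frac{m_1}k.
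\end{equation}

Let $\mathcal Q$ consist of the clusters contained in $A$ that are roots or whose parents are not contained in $A$. The leaves are singletons, so $\mathcal Q$ partitions $A$. The connector of each $Q\in\mathcal Q$ crosses the cut. Indeed, it visits a port in $A$, and it also visits either the hub or a port of the same hub outside $A$. Lines~\ref{line:buy} and~\ref{line:sell} of the algorithm now give
\begin{equation}\label{eq:f3}
 \sum_Qs_Q^+C_Q(\delta(S))\ge\sum_{Q\in\mathcal Q}s_Q=\sum_t\phi^t(A)-\frac{m_1+2m_2}k.
\end{equation}

Adding \eqref{eq:f1}--\eqref{eq:f3} yields $Z(\delta(S))\ge2N-2m_2/k$. No pair is purchased twice, so $2m_2\le a^2$. Since $kN=2\xi^{-4}$ and $a<2\xi^{-2}$,
\[
 Y(\delta(S))\ge2-\frac{\xi^4a^2}2+\xi^2a\ge2.\qedhere
\]
\end{proof}

\begin{lemma}[Cost]\label{lem:cost}
$\bar c(Y)\le(1+O(\xi))\HK(G)$.
\end{lemma}
\begin{proof}
Follow the quantity
\[
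 \Phi:=\sum_t\bar c(y^t)+\frac1k\sum_{\{p,q\}\in M}\bar c(P_{pq})+\sum_Q\Psi_Q(s_Q)
\]
through the execution. The first two sums range over the rounds completed and the pairs purchased so far. Initially $\Phi\le128W/\xi$, by \eqref{eq:global} and \eqref{eq:psi}. At the end $\Phi\ge\bar c(Z)$, because $\Psi_Q(s_Q)\ge w_Qs_Q^+$.

\emph{A purchase does not increase $\Phi$.} Suppose $e$ causes the purchase of $\{p,q\}$. The link finally stored costs at most $c_e$. By \eqref{eq:link}, the second sum grows by at most $(1+22\xi)c_e/k$.

The balance of $Q$ drops by $x_Q:=|Q\cap\{p,q\}|/k$, and $\eta_Qx_Q\le1/k$. By \eqref{eq:psi}, the third sum drops by at least
\[
 \sum_Qx_Q\lambda_Q(s_Q-x_Q)\ge\frac{\pi_p+\pi_q}{k(1+1/k)^2}
 >\frac{(1+23\xi)c_e}{k(1+2\xi^2)}\ge\frac{(1+22\xi)c_e}k.
\]
Here the balances and prices are those just before the purchase.

\emph{The end of a round increases $\Phi$ by at most the cost of its cover.} Summing \eqref{eq:trim} over all clusters bounds the increase by
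\[
 \bar c(y^t)+\sum_p\phi^t_p\widehat\pi_p\le(1+O(\xi))\HK(G).
\]

Thus $\bar c(Z)\le128W/\xi+N(1+O(\xi))\HK(G)$. Using $N=\xi^{-2}$ and \eqref{eq:global},
\[
 \bar c(Y)\le(1+O(\xi))\HK(G)+128\xi W+8\xi W.
\]
Finally, $W\le\HK(G)$.
\end{proof}

\subsection{Passes, memory, and running time}

\begin{lemma}[Number of purchases]\label{lem:space}
The final set $M$ has $O(nL(J+1)\xi^{-4})$ pairs.
\end{lemma}
\begin{proof}
When $e$ causes a purchase, one of its ports $p$ has $\pi_p>c_e/2\ge\rho(p)/22$. By \eqref{eq:local}, some cluster $Q\ni p$ has $\lambda_Q>w_Q/242$. This forces $1+\eta_Qs_Q^-<16$, and hence $s_Q>-15/\xi$. Charge the purchase to $Q$.

Each purchase charged to $Q$ lowers $s_Q$ by at least $1/k$. Line~\ref{line:sell} raises $s_Q$ by at most $2N|Q|$ over the whole execution. The balance exceeds $-15/\xi$ just before the last charge. So the number of charges to $Q$ is at most
\[
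 1+k(15/\xi+2N|Q|)=O(\xi^{-4}|Q|).
\]
Each of the at most $nL$ ports belongs to $J+1$ clusters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Lemmas~\ref{lem:feasible} and~\ref{lem:cost} give $\HKbar(H)\le(1+O(\xi))\HK(G)$. By \eqref{eq:unfree} and Proposition~\ref{prop:solver}, the returned cover costs at most $(1+O(\xi))\HK(G)$.

The algorithm makes $3+\xi^{-2}$ passes. The graph $B$ takes $\wtO(n\xi^{-3})$ words, the ports and clusters take $\wtO(n)$, and the links take $\wtO(n\xi^{-4})$ by Lemma~\ref{lem:space}. The solver needs nearly linear space in these. Each cover $(y^t,\phi^t)$ is discarded after its round, and connectors are recomputed when needed.

Balances are multiples of $1/k$ of polynomial magnitude. Every price and spoke cost is therefore a rational number of $O(J+1)$ words, and the purchase test is exact. All steps take polynomial time.
\end{proof}

\section{The randomized algorithm}\label{sec:rand}
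Now apply Lemma~\ref{lem:hubs} with $\alpha=1$ and $K=3$. This takes $\wtO(n/\xi)$ words. Property (c) gives $d(u,v)\le20c_e$ for every input edge $e=uv$.

Let $z$ be a packing for a graph containing $B$, under the costs $\bar c$. Loads satisfy the triangle inequality, so
\begin{equation}\label{eq:width}
 \ell_z(u,v)\le d(u,v)\le20c_e\qquad(e=uv\in E).
\end{equation}
Say that $z$ \emph{violates} $e$ if $\ell_z(u,v)>c_e$. By \eqref{eq:width}, it is enough to find packings that violate each edge only rarely.

\subsection{Packings with short descriptions}
Let $\mathcal Z$ be the set of weighted laminar families of nonempty subsets of $V\setminus\{r_0\}$ whose weights are multiples of $\xi W/n$ in $[0,W]$. Such a family has at most $2n$ sets and can be stored as a forest. It occupies $O(n)$ words, and $\log|\mathcal Z|=O(n\log n)$.

The next lemma uncrosses a packing without storing it. The construction is a form of the vertex-potential argument of Held and Karp~\cite{HK}.

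\begin{lemma}[Laminar packings]\label{lem:laminar}
Let $H\supseteq B$ be a stored subgraph of $G$. In polynomial time and $\wtO(|E(H)|)$ words, one can compute a packing $z\in\mathcal Z$ for $H$ under $\bar c$ such that
\[
 \HKbar(H)\le(1+\xi)(2|z|+4\xi W).
\]
\end{lemma}
\begin{proof}
Generate the packing $z^0$ of Proposition~\ref{prop:solver}, keeping only the sums $a_v:=\sum_{S\ni v}z^0_S$. For each edge $e=uv$ of $H$, put $b_e:=\frac12(a_u+a_v-\bar c_e)^+$. The load of $e$ under $z^0$ is $a_u+a_v-2\sum_{S\ni u,v}z^0_S$, and it is at most $\bar c_e$. Hence
\begin{equation}\label{eq:inside}
 b_e\le\sum_{S\ni u,v}z^0_S\le\min\{a_u,a_v\}.
\end{equation}

For $x>0$, let $H[x]$ have the vertices with $a_v\ge x$ and the edges with $b_e\ge x$. Its components, over all $x$, form a laminar family that avoids $r_0$. Let $z_S$ be the measure of the set of $x$ for which $S$ is a component of $H[x]$.

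An edge $e=uv$ leaves no component when $x\le b_e$. For larger $x$, it leaves at most one component for each of its ends present in $H[x]$. Its load is therefore at most $(a_u-b_e)+(a_v-b_e)\le\bar c_e$. Thus $z$ is a packing.

Let $R$ be a maximum spanning tree of $H$ under $b$. Its edges with $b_e\ge x$ form a spanning forest of $H[x]$. Counting components and integrating over $x$ gives $|z|=\sum_va_v-b(R)$. The tree $R$ has at most $|S|-1$ edges inside a set $S$. By \eqref{eq:inside},
\[
 b(R)\le\sum_Sz^0_S(|S|-1)=\sum_va_v-|z^0|.
\]
So $|z|\ge|z^0|$. Kruskal's algorithm computes $z$ from the numbers $a_v$ and $b_e$.

Every set is crossed by an edge of $T$, so $z_S\le W$. Rounding the weights down to multiples of $\xi W/n$ decreases $|z|$ by at most $2\xi W$.
\end{proof}

\subsection{Sampling and reweighting}
\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Count the edges in the first pass. The case $m=1$ is trivial, so assume $m\ge2$. Set
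\[
 N:=\left\lceil\frac{\log m}{\xi\log\theta}\right\rceil,\qquad
 \beta:=\left\lceil\frac{C\theta n\log n}{\xi}\right\rceil,
\]
where $C$ is a sufficiently large constant depending on $c_0$.

The algorithm stores packings $z^1,z^2,\dots$. The \emph{importance} of an edge $e$ is $\omega_e:=\theta^{v_e}$, where $v_e$ is the number of stored packings that violate $e$. It is recomputed whenever $e$ arrives. Initially $\omega(E)=m$. Round $t=1,\dots,N$ has three steps.
\begin{enumerate}
\item In one pass, sample each edge independently with probability $\min\{1,\beta\omega_e/\omega(E)\}$, rounded up to a power of two. Return \Fail{} if the sample exceeds $4\beta$ edges.
\item Let $H_t$ consist of $B$ and the sample. Compute and store the packing $z^t$ of Lemma~\ref{lem:laminar}. Retain only the graph $H_t$ with the smallest $|z^t|$ so far.
\item In one pass, compute the new value of $\omega(E)$. Return \Fail{} if it has grown by a factor above $1+\xi$.
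\end{enumerate}
Finally, apply Proposition~\ref{prop:solver} to the retained graph with the costs $c$, and return its cover.

\emph{Accuracy.} Suppose the algorithm does not fail. At the end, $\theta^{v_e}\le\omega(E)\le m\exp(\xi N)$ for every edge. Hence
\[
 v_e\le\frac{\log m+\xi N}{\log\theta}\le3\xi N.
\]
By \eqref{eq:width}, the average of $z^1,\dots,z^N$ puts load at most $(1+60\xi)c_e$ on every input edge $e$. Dividing the average by $1+60\xi$ gives a packing for $G$. Therefore
\[
 2\min_t|z^t|\le(1+60\xi)\HK(G).
\]
Lemma~\ref{lem:laminar} and \eqref{eq:unfree} show that the returned cover costs at most $(1+O(\xi))\HK(G)$.

\emph{Failure probability.} Condition on the earlier rounds. The expected sample size is at most $2\beta$. A Chernoff bound shows that step~1 fails with probability $\exp(-\Omega(\beta))$.

Call $z\in\mathcal Z$ \emph{bad} if the edges it violates have total importance above $\xi\omega(E)/\theta$. For a fixed bad $z$, the sample misses all these edges with probability at most $\exp(-\beta\xi/\theta)\le n^{-Cn}$. The packing $z^t$ violates no sampled edge, since $\bar c\le c$. So $z^t$ is bad with probability at most $|\mathcal Z|\,n^{-Cn}$.

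If $z^t$ is not bad, then $\omega(E)$ grows by a factor of at most $1+(\theta-1)\xi/\theta$, and step~3 succeeds. For large $C$, a union bound over the $N$ rounds gives failure probability at most $n^{-c_0}$.

\emph{Resources.} There are $2N+3=O(\xi^{-1}\log n/\log\theta)$ passes. The graph $B$, the packings, and the samples use $\wtO(n/\xi)+O(nN)+O(\beta)=\wtO(\theta n/\xi)$ words. The test in step~3 keeps all importances at most $\theta m\exp(\xi N)=n^{O(1)}$, so each fits in $O(1)$ words.
\end{proof}

\section{Limitations and open questions}
The optimal number of passes for constant $\eps$ lies between $\Omega(\log(1/\eps))$ and $O(\eps^{-2})$. By \eqref{eq:matching}, any better upper bound would also give a $(1-6\eps)$-approximate matching, in the same number of passes, for bipartite graphs that have a perfect matching. Theorem~\ref{thm:lb} concerns algorithms that return a cover. It does not apply to those that return only a value.

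We have not matched the nearly linear work per pass of~\cite{Alipour}. Doing so would require faster versions of hub merging, port selection, and the computations on stored graphs. We also do not know whether $O(\eps^{-2})$ passes and $\wtO(n/\eps)$ words can be achieved deterministically for every $\eps$.

Our tour ratios come from integrality gaps. The proof of Lemma~\ref{lem:feasible} averages solutions from different rounds, so it does not show that the stored graph contains a nearly optimal tour. It remains open whether a $(1+\eps)$-approximate tour can be found in a constant number of semi-streaming passes, given unrestricted time.

\end{document}
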